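\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathcal P}
\begin{document}

\title{On a problem of Sierpi\'nski with large or prime summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 11A41, 11A67, 11P32.}
\footnote{\emph{Key words and phrases}: Sierpi\'nski's problem; coprime summands; prime powers; distinct primes.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
Let $\mu_s(a)$ be the largest integer that is not a sum of $s$ pairwise coprime integers $>a$. Fang and Chen found $\mu_s(1)$. We give an exact formula for $\mu_s(a)$ for every $a$ and all $s$ beyond an explicit threshold. We show that $\mu_s(a)$ exceeds its trivial lower bound by at most $a\exp(O(\sqrt{\log a\log\log a}))$, uniformly in $s\ge2$, and that the excess is $\gg a(\log a)^2\log\log a$ for almost all $s$. We also prove, for every $s\ge4$, the conjecture of Fang and Chen that each integer greater than $p_2+\cdots+p_{s+2}$ is a sum of $s$ distinct primes.
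\end{abstract}

\section{Introduction}

Let $a\ge1$ and $s\ge2$ be integers, and let $p_i$ be the $i$-th prime. Call an integer \emph{representable} if it is a sum of exactly $s$ pairwise coprime integers $>a$. Write $\mu_s(a)$ for the largest integer that is not representable, and $B_s(a)$ for the least sum of $s$ pairwise coprime \emph{odd} integers $>a$. In a representation of an integer congruent to $s$ modulo $2$ all summands are odd, so $B_s(a)-2$ is not representable. Thus
$$\mu_s(a)=B_s(a)+c_s(a),\qquad c_s(a)\ge-2 .$$

The case $a=1$, where $B_s(1)=p_2+\cdots+p_{s+1}$, is a problem of Sierpi\'nski \cite{Sier} from 1964. In 1965, Erd\H os \cite{Erdos} showed that $c_s(1)$ is bounded. In 2012, Fang and Chen \cite{FC} gave an exact formula for $c_s(1)$ and deduced that $c_s(1)\le1100$, with equality for almost all $s$. In \cite{FC2} they treated sums of primes and squares of primes. The proof in \cite{FC} starts from an interval of integers found by computer, and this step is specific to $a=1$.

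For a prime $p$, let $\bar p$ be the least power of $p$ exceeding $a$. Then $\bar p\le ap$, and $\bar p=p$ if $p>a$. Let $U(a)$ consist of all finite sums
$$\sum_{i\ge2}\bar p_i\,(p_i^{k_i}-1),\qquad k_i\in\{0,1,2,\ldots\},$$
and let $V_s$ consist of $0$ and all numbers
$$p_{i_1}+\cdots+p_{i_l}-p_{j_1}-\cdots-p_{j_l},\qquad 2\le j_1<\cdots<j_l\le s+1<i_1<\cdots<i_l .$$
For $a=1$ these are the sets of \cite{FC}, without the truncation at $1100$. Let $C(a)$ be the largest even integer outside $U(a)$. Its existence is part of Theorem \ref{thm2} below. Our results are as follows.

\begin{thm}\label{thm1}
Let $a\ge1$ and $p_{s+1}>\max\{(a+1)^2+C(a),\,1104\}$. Then $B_s(a)=\bar p_2+\cdots+\bar p_{s+1}$ and
$$c_s(a)=\max\{2n\mid n\in\mathbb Z,\ 2n\le C(a),\ 2n\notin U(a)+V_s\}.$$
\end{thm}

\begin{rem}
By \cite[Lemma 2]{FC}, $C(1)=1100$, so for $a=1$ this is the formula of \cite[Theorem 1]{FC} in the range $p_{s+1}>1104$. Since $U(2)=U(1)$, we also get $\mu_s(2)=\mu_s(1)$ for $p_{s+1}>1109$.
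\end{rem}

The next theorem has no restriction on $s$. Put $E(x)=\exp\sqrt{\log x\log\log x}$ for $x\ge3$, and $E(1)=E(2)=1$.

\begin{thm}\label{thm2}
There is an absolute constant $K$ such that, for all $a\ge1$ and $s\ge2$,
$$c_s(a)\le KaE(a)^{40}\qquad\text{and}\qquad C(a)\le KaE(a)^{40}.$$
On the other hand, $C(a)\gg a(\log a)^2\log\log a$ for $a\ge3$.
\end{thm}

\begin{cor}\label{cor1}
For each $a\ge1$, the equality $\mu_s(a)=\bar p_2+\cdots+\bar p_{s+1}+C(a)$ holds for a set of $s$ of asymptotic density $1$. Moreover,
$$\max_{s\ge2}c_s(a)=a^{1+o(1)}\qquad(a\to\infty).$$
\end{cor}

One may also ask for prime summands. Fang and Chen \cite[Conjecture 1]{FC} conjectured the first assertion of the next theorem for $s\ge3$, and noted that it holds for all sufficiently large $s$. The case $s=3$ implies the binary Goldbach conjecture. We settle all the other cases.

\begin{thm}\label{thm3}
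Let $s\ge4$. Every integer greater than $p_2+\cdots+p_{s+2}$ is a sum of exactly $s$ distinct primes. The largest integer that is not such a sum is
$$p_2+\cdots+p_{s+1}+\max\{2n\mid n\in\mathbb Z,\ 2n<p_{s+2},\ 2n\notin V_s\}.$$
\end{thm}

We have not been able to close the gap between the two bounds for $C(a)$.

\begin{prob}\label{prob1}
Is $C(a)=a(\log a)^{2+o(1)}$?
\end{prob}

The proofs run as follows.

(1) The main step is Lemma \ref{main}: a large integer $N$ of suitable parity is a sum of powers of distinct primes below $E(N)^{13}$, each power being $N^{1-o(1)}$. This is a subset sum problem for the values of $x^d-x^{d-1}$ at primes, where $d$ grows with $N$. We find one pattern of $2d$ nearby primes that occurs many times, and use it to build short integer combinations of these values of every order of magnitude. The use of small integer relations between powers of nearby points follows Konyagin \cite{Kon}. The passage to subset sums is by the Fourier method, as in Alon and Freiman \cite{AF}.

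(2) For Theorem \ref{thm2}, we replace a few small summands of a minimal sum by the prime powers from (1). For Theorem \ref{thm1}, we show that all summands of a nearly minimal sum are prime powers, extending \cite[Lemma 3]{FC}.

(3) For Theorem \ref{thm3}, an induction step taken from \cite{FC} reduces the problem to integers within $3p_{s+1}$ of $B_s(1)$. These are handled by the numerical verification of the Goldbach conjecture if $p_{s+1}\le10^{18}$, and by a sumset theorem of Lev otherwise. Lev's theorem is applied to subset sums in a similar way in \cite{CFP}.

\section{Preliminary Lemmas}

The letter $p$ denotes a prime, $\|x\|$ is the distance from $x$ to the nearest integer, and $e(x)=e^{2\pi ix}$. As usual, $\theta(x)$ and $\theta(x;q,b)$ are Chebyshev's functions. Implied constants are absolute.

\begin{lem}\label{primes}
{\rm(i)} \cite{Nag} For $x\ge25$ there is a prime in $(x,6x/5]$.

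{\rm(ii)} \cite[Corollary 3]{RS} For $x\ge21$ there are more than $3x/(5\log x)$ primes in $(x,2x]$.

{\rm(iii)} \cite[Theorem 2]{MV} For $x>0$ and $y>q$, a reduced residue class modulo $q$ contains at most $2y/(\phi(q)\log(y/q))$ primes from $(x,x+y]$.

{\rm(iv)} \cite[Theorem 5.2]{Dus}, \cite{BMOR} For $x\ge8\cdot10^9$, $q\in\{3,4\}$ and $(b,q)=1$,
$$|\theta(x)-x|<\frac{x}{100\log^2x},\qquad \Big|\theta(x;q,b)-\frac x2\Big|<\frac{x}{160\log x}.$$

{\rm(v)} \cite[Theorem 1.1]{KL} There is a prime in $(x-x/\Delta,x)$, with $\Delta=3\cdot10^7$ for $x>4\cdot10^{18}$ and with $\Delta=10^9$ for $x>e^{51}$.
\end{lem}

\begin{lem}\label{lev}\cite[Corollary 1]{Lev}
Let $k,l\ge1$ and $n\ge3$ be integers with $k\ge2\lceil(l-1)/(n-2)\rceil$. Let $A_1,\ldots,A_k\subseteq[0,l]$ be sets of at least $n$ integers each, none contained in an arithmetic progression with difference $>1$. Then $A_1+\cdots+A_k$ contains $k(n-1)$ consecutive integers.
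\end{lem}

\begin{lem}\label{gold}
{\rm(i)} Every even $m$ with $8\le m\le4\cdot10^{18}$ is a sum of two distinct odd primes.

{\rm(ii)} Every odd $n\ge10^{27}$ is a sum of three distinct primes $>\sqrt n$.

{\rm(iii)} Every odd $n\ge27$ is a sum of three distinct odd primes.
\end{lem}

\begin{proof}
(i) By the record values of minimal Goldbach partitions in \cite{OHP}, the least prime $p$ with $m-p$ prime is at most $3,5,7,47,173$ for $m<12,30,98,992,43532$ respectively, and at most $9781$ in the whole range. Hence $p<m/2$.

(ii) Helfgott \cite[\S14.4]{Hel} proves that the sum of $\log q_1\log q_2\log q_3$ over the triples of odd primes with $q_1+q_2+q_3=n$, taken with certain weights of absolute value less than $2$, exceeds $0.0002n^2$. So the number of these triples exceeds $10^{-4}n^2/\log^3n>4n^{3/2}$. At most $3n^{3/2}$ of them have an entry $\le\sqrt n$, and at most $3n$ have two equal entries.

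(iii) By (i) and (ii), it suffices to find, for $n<10^{27}$, a prime $v>n/2$ with $8\le n-v\le4\cdot10^{18}$. For $n\le37$ take $v=19$. For $39\le n\le8\cdot10^{18}$ use Lemma \ref{primes}(i) with $x=5(n-8)/6$. For larger $n$ use Lemma \ref{primes}(v) with $x=n-8$.
\end{proof}

In the next two lemmas $d$ is a sufficiently large integer,
$$f(x)=x^d-x^{d-1},\qquad H=d^3,\qquad Q=H^{5d},$$
$P$ is an integer with $Q^{20}\le P\le Q^{40}$, and $\PP$ is the set of primes in $(P,2P]$. Note that $\log P\ll d\log d$.

\begin{lem}\label{inverse}
If $\alpha$ is real and $\sum_{p\in\PP}\|\alpha f(p)\|^2\le Q$, then $\|2\alpha\|<Q^{-3}P^{-d}$.
\end{lem}

\begin{proof}
Call $p\in\PP$ \emph{good} if $\|\alpha f(p)\|\le Q^{-8}$. At most $Q^{17}$ primes in $\PP$ are not good, so there are $(1+o(1))P/\log P$ good primes.

Consider the intervals $(x,x+H]$ with $H\mid x$ that meet $(P,2P]$. Those with fewer than $2d$ good primes contain $O(P/d^2)=o(P/\log P)$ good primes in all. So at least $P/(2H\log P)\ge P/H^2$ of the intervals contain $2d$ or more good primes. Hence there are integers $1\le h_1<\cdots<h_{2d}\le H$ and a set $X\subseteq[P/2,2P]$ of integers with
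$$|X|\ge P/H^{2d+2}\ge10P/Q$$
such that $x+h_1,\ldots,x+h_{2d}$ are good primes for every $x\in X$.

On $\{0,1,\ldots,H^d\}^{2d}$, the map $(b_i)\mapsto(\sum_ib_ih_i^\nu)_{0\le\nu<d}$ takes at most $(2dH^{2d-1}+1)^d<H^{2d^2}$ values, so it is not injective. Thus there are integers $b_i$, not all zero, with $|b_i|\le H^d$ and $\sum_ib_ih_i^\nu=0$ for $0\le\nu<d$. Let $\kappa$ be the least $\nu\ge0$ for which this sum is nonzero. By the Vandermonde determinant, $d\le\kappa<2d$. For $0\le j\le d$ put
$$g_j(x)=\sum_{i=1}^{2d}b_ih_i^{\kappa-d+j}f(x+h_i)
=\sum_{\nu=0}^d\frac{f^{(\nu)}(x)}{\nu!}\sum_{i=1}^{2d}b_ih_i^{\kappa-d+j+\nu}.$$
The inner sum vanishes for $\nu<d-j$ but not for $\nu=d-j$. So $g_j\in\mathbb Z[x]$ has degree exactly $j$. Since $\sum_i|b_i|h_i^{\kappa-d+j}\le H^{3d}$, the absolute values of the coefficients of $g_j$ add up to at most $2(H+1)^dH^{3d}\le Q$, and
\begin{equation}\label{small}
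\|\alpha g_j(x)\|\le H^{3d}Q^{-8}\le\tfrac12Q^{-7}\qquad(x\in X).
\end{equation}
As $P\ge Q^{20}$, the leading term of $g_j'$ dominates on $[P/2,2P]$. Therefore
\begin{equation}\label{deriv}
Q^{-1}P^{j-1}\le|g_j'(\xi)|\le Q^2P^{j-1}\qquad(1\le j\le d,\ P/2\le\xi\le2P).
\end{equation}

We claim that for every real $Y\in[1,P^d]$ there is an integer $z$ with
\begin{equation}\label{scale}
Q^{-2}Y\le|z|\le Q^3Y,\qquad\|\alpha z\|\le Q^{-7}.
\end{equation}
Choose $1\le j\le d$ with $P^{j-1}\le Y\le P^j$, and let $y=\min\{YP^{1-j},P/Q\}$. Then $y\ge1$ and $Y/Q\le yP^{j-1}\le Y$. Cover $[P/2,2P]$ by at most $3P/(Qy)$ intervals of length $Qy$. One of them contains at least $y+1$ points of $X$, so $y\le x-x'\le Qy$ for some $x,x'\in X$. By \eqref{small}, \eqref{deriv} and the mean value theorem, $z=g_j(x)-g_j(x')$ satisfies \eqref{scale}.

Let $D=|g_0|$ and $\beta=\|D\alpha\|$. Then $1\le D\le Q$ and $\beta\le Q^{-7}$. Suppose that $\beta\ge1/(2Q^3P^d)$. Taking $Y=1/(2Q^3\beta)$ in \eqref{scale}, we get $1/(2Q^5)\le\beta|z|\le1/2$. Hence
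$$\frac1{2Q^5}\le\beta|z|=\|D\alpha z\|\le D\|\alpha z\|\le Q^{-6},$$
which is false. Thus $\alpha=b/q+\gamma$, where $(b,q)=1$, $1\le q\le Q$ and $|\gamma|<1/(2Q^3P^d)$.

For a good prime $p$ we now have $\|bf(p)/q\|\le Q^{-8}+2^dQ^{-3}<1/q$. So $q\mid p^{d-1}(p-1)$, and since $p>q$, we get $p\equiv1\pmod q$. If $q\ge3$, at most $0.6P/\log P$ primes in $\PP$ satisfy this congruence. This follows from Lemma \ref{primes}(iii) when $\phi(q)\ge4$, and from the prime number theorem for progressions when $q=3,4,6$. Hence $q\le2$ and $\|2\alpha\|\le2|\gamma|$.
\end{proof}

\begin{lem}\label{local}
Let $\Sigma=\Sigma(P)=\sum_{p\in\PP}f(p)$. Every even $n\in[\Sigma/10,9\Sigma/10]$ is the sum of $f(p)$ over some subset of $\PP$.
\end{lem}

\begin{proof}
Select each $p\in\PP$ independently with probability $\rho=n/\Sigma$. All $f(p)$ are even, so the selected values have sum $n$ with probability
$$I=\int_{-1/2}^{1/2}\prod_{p\in\PP}\psi\Big(\frac{\alpha f(p)}2\Big)\,d\alpha,\qquad
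\psi(t)=(1-\rho)e(-\rho t)+\rho\, e((1-\rho)t).$$
We have $|\psi(t)|^2=1-4\rho(1-\rho)\sin^2\pi t\le\exp(-\|t\|^2)$. Put $\eta=Q^{-3}P^{-d}$. By Lemma \ref{inverse}, applied to $\alpha/2$, the integrand has modulus at most $e^{-Q/2}$ for $\eta\le|\alpha|\le1/2$.

For $|\alpha|<\eta$ we have $|\alpha f(p)|\le Q^{-2}$. Since $\log\psi(t)=-2\pi^2\rho(1-\rho)t^2(1+O(|t|))$ for small $t$, the integrand is then
$$\exp\big(-(1+O(Q^{-2}))\sigma^2\alpha^2\big),\qquad\text{where }\ \sigma^2=\frac{\pi^2}2\rho(1-\rho)\sum_{p\in\PP}f(p)^2 .$$
As $d\to\infty$, we have $\sigma\eta\gg|\PP|^{1/2}Q^{-3}\to\infty$. Also $\sigma e^{-Q/2}\to0$, because $\log\sigma\ll d^2\log d$. Hence $\sigma I\to\int_{-\infty}^\infty e^{-u^2}du$, uniformly in $P$ and $n$. So $I>0$ for large $d$.
\end{proof}

\begin{lem}\label{main}
For every sufficiently large $N$ there is an integer $P$ with $6\le2P\le E(N)^{13}$ and the following property. If $\PP$ is the set of primes in $(P,2P]$, then every integer $M\in[N/2,2N]$ with $M\equiv|\PP|\pmod2$ can be written as
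$$M=\sum_{p\in\PP}p^{t_p},$$
where the $t_p$ are positive integers and $p^{t_p}>N/P^3$ for all $p\in\PP$.
\end{lem}

\begin{proof}
Let $d$ be the largest integer with $d^{315d^2}\le N$, and let $Q=d^{15d}$ as above. We have $|\PP|P^d\le\Sigma(P)\le P(2P)^d$. So, for large $N$,
$$\Sigma(Q^{20})\le Q^{21d}\le N,\qquad\Sigma(Q^{40})\ge Q^{40d}\ge3N.$$
Let $P$ be the least integer $>Q^{20}$ with $\Sigma(P)\ge3N$. Then $P\le Q^{40}$. Since $\Sigma(P)-\Sigma(P-1)\le(2P)^d\le\Sigma(P)/4$, we have $3N\le\Sigma\le4N$. From $P^d\le4N$ and $\log N\sim315d^2\log d$ we obtain
$$\log(2P)\le\big(\sqrt{315/2}+o(1)\big)\sqrt{\log N\log\log N}\le13\log E(N).$$

The integer $n=M-\sum_{p\in\PP}p^{d-1}$ is even. As $\sum_{p\in\PP}p^{d-1}\le\Sigma/P$, it lies in $[\Sigma/10,9\Sigma/10]$. By Lemma \ref{local}, $M=\sum_{p\in\PP}p^{t_p}$ with $t_p\in\{d-1,d\}$. Finally, $p^{t_p}>P^{d-1}\ge\Sigma/(2^dP^2)>N/P^3$.
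\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $N>KaE(a)^{40}$ be an integer. The function $x/E(x)^{39}$ is eventually increasing and tends to infinity, and $\log E(aE(a)^{40})\sim\log E(a)$ as $a\to\infty$. So, if $K$ is large enough, then $N$ is as large as we need and $a\le N/E(N)^{39}$. Take $P$ and $\PP$ from Lemma \ref{main}, and put $r=|\PP|$. Then
\begin{equation}\label{aN}
a\le N/(2P)^3,\qquad r<P\le N^{1/4}.
\end{equation}
In particular, the prime powers given by Lemma \ref{main} exceed $a$.

If $N$ is even, apply that lemma to $M=N+\sum_{p\in\PP}\bar p\le N+2aP^2\le2N$. We get $N=\sum_{p\in\PP}(p^{t_p}-\bar p)\in U(a)$. This proves the upper bound for $C(a)$.

Next we show that $\ell=B_s(a)+N$ is representable, for $N$ of either parity.

\emph{Case 1: $s\le r$.} By \eqref{aN}, $s\le\ell^{1/4}$ and $a<\ell/(4s)$. By the prime number theorem we may choose $s-2$ distinct primes in $(\ell/(4s),\ell/(2s)]$. Subtracting them from $\ell$ leaves an integer $M\in[\ell/2,\ell]$. The number of $m\in[M/3,2M/3]$ coprime to $M$ is
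$$\phi(M)/3+O(2^{\omega(M)})>\ell^{2/3},$$
where $\omega(M)$ is the number of primes dividing $M$. Each chosen prime has fewer than $4s$ multiples in $[1,\ell]$. So $m(M-m)$ is divisible by a chosen prime for at most $8s^2\le8\ell^{1/2}$ of these $m$. For any other $m$, the chosen primes together with $m$ and $M-m$ give a representation of $\ell$.

\emph{Case 2: $s>r$.} Let $A$ be a set of $s$ pairwise coprime odd integers $>a$ with sum $B_s(a)$. If $p\mid m$ and $m\in A$, then $m\le\bar p\le ap$, since $m$ could be replaced by $\bar p$.

We claim that at least $r+1$ members of $A$ are at most $4aP$. This is clear unless some $m^*\in A$ exceeds $4aP$. In that case $m^*$ has no prime factor $\le2P$. Every odd prime $p\le2P$ divides a member of $A$, since otherwise replacing $m^*$ by $\bar p$ would lower the sum. No $m\in A$ has two distinct prime factors $p,q\le2P$, since otherwise replacing $m,m^*$ by $\bar p,\bar q$ would lower the sum. So $A$ has at least $\pi(2P)-1\ge r+1$ members $\le2aP$, and the claim follows.

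Let $\varepsilon\in\{0,1\}$ with $\varepsilon\equiv N\pmod2$. At most $r$ members of $A$ have a prime factor in $\PP$, and each of them is at most $2aP$. Remove from $A$ exactly $r+\varepsilon$ members $\le4aP$, including all of these. Their sum $T$ is at most $4aP^2$, and $T\equiv r+\varepsilon\pmod2$. By \eqref{aN}, Lemma \ref{main} applies to $M=N+T-\varepsilon\bar2$. The remaining members of $A$, the $r$ prime powers with sum $M$, and the number $\bar2$ if $\varepsilon=1$, form a representation of $\ell$. Hence $c_s(a)\le KaE(a)^{40}$.

It remains to bound $C(a)$ from below. Since $2\notin U(a)$, we may assume that $a$ is large. If $\sum\bar p_i(p_i^{k_i}-1)\le aY$, then $\sum(p_i^{k_i}-1)\le Y$. There are $O(x/\log x)$ prime powers up to $x$. So, for $0<\lambda<1/2$,
$$|U(a)\cap[0,aY]|\le e^{\lambda Y}\prod_p\Big(1+\sum_{k\ge1}e^{-\lambda(p^k-1)}\Big)
\le\exp\Big(\lambda Y+O\Big(\frac1{\lambda\log(1/\lambda)}\Big)\Big).$$
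With $\lambda=(Y\log Y)^{-1/2}$ this is $\exp(O(\sqrt{Y/\log Y}))$. Take $Y=c(\log a)^2\log\log a$, with $c>0$ a small absolute constant. Then $U(a)$ has at most $a$ elements up to $aY$, and so it misses an even number in $[aY/2,aY]$. Hence $C(a)\ge aY/2$, and Theorem \ref{thm2} is proved.

\section{Proofs of Theorem \ref{thm1} and Corollary \ref{cor1}}

Write $S_t=\bar p_2+\cdots+\bar p_{t+1}$. We decide for which $N\ge-2$ the integer $S_s+N$ is representable.

\emph{Step 1: $N$ even and $N>C(a)$.} We show, for both $t=s$ and $t=s-1$, that $S_t+N$ is a sum of powers of $t$ distinct odd primes, each power exceeding $a$. Put $F=p_{t+1}$. By the hypothesis and Bertrand's postulate,
$$F\ge1103,\qquad F>(a+1)^2/2\ge2a,\qquad C(a)<2F.$$
If $N\ge\max\{10^{27},F^2\}$, use Lemma \ref{gold}(ii) to replace three summands of $S_t$ by three distinct primes $>F$ whose sum is larger by $N$.

Otherwise, put $R=F^2/5$ and repeat the following operation as long as $N>R$. Take a prime $v\in(3N/4,9N/10]$ and a prime $u\in(F/2,F]$ not taken before. Replace the summand $\bar u=u$ by $v$, and replace $N$ by $N-v+u$, which is even and lies in $(N/10,N/3)$. The primes $v$ exceed $F$ and strictly decrease. Initially $N/R<3^{46}$, so there are at most $46$ operations. By Lemma \ref{primes}(ii), more than $50$ primes $u$ are available.

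At the end $C(a)<N\le R$, because $R/10>2F$. So $N=\sum\bar p_i(p_i^{k_i}-1)$ for some $k_i\ge0$. If $k_i\ge1$, then $p_i(p_i-1)\le R$, so $p_i\le F/2$ and $\bar p_i$ is still a summand. Replacing each such $\bar p_i$ by $\bar p_ip_i^{k_i}$ finishes this step.

From now on $F=p_{s+1}$.

\emph{Step 2: $N$ odd and $N\ge-1$.} We have $S_s+N=\bar2+S_{s-1}+(F+N-\bar2)$. The last term is even and at least $F-1-2a>C(a)$. By Step 1 with $t=s-1$, the integer $S_s+N$ is representable.

\emph{Step 3: $N$ even and $N\le C(a)$.} Suppose that $S_s+N=m_1+\cdots+m_s$ is a representation. All $m_i$ are odd. For odd primes $p$ and odd integers $m>a$ put
$$w(p)=\max\{F-\bar p,0\},\qquad\delta(m)=m-F+\sum_{p\mid m}w(p).$$
For $p\le F$ we have $\bar p\le\max\{a^2,p\}\le F$. Hence $\sum_{p>2}w(p)=sF-S_s$, and
\begin{equation}\label{excess}
N=\sum_{i=1}^s\delta(m_i)+\sum_{p\,\nmid\,2m_1\cdots m_s}w(p).
\end{equation}
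Suppose that $m$ has two prime factors $p<q$. Then $\delta(m)\ge F+pq-\bar p-\bar q$, and
$$pq-\bar p-\bar q\ge\begin{cases}(p-1)(q-a)-a&\text{if }q>a,\\ (a-p)(a-q)-a^2&\text{if }q\le a.\end{cases}$$
So $\delta(m)\ge F-a^2>C(a)$. If $m$ is a power of $p\le F$, then $\delta(m)=m-\bar p\ge0$. If $m$ is a power of $p>F$, then $\delta(m)=m-F>0$, and this exceeds $C(a)$ unless $m=p$. Finally, $w(p)\ge F-a^2>C(a)$ for $p\le a$.

Thus all terms in \eqref{excess} are nonnegative. So $N\ge0$, which proves $B_s(a)=S_s$. Moreover, no term exceeds $C(a)$. Hence each $m_i$ is either a power of a prime $\le F$ or a prime $>F$, and each odd prime $p\le F$ dividing no $m_i$ has $\bar p=p$. The number of these unused primes equals the number of primes $>F$ among the $m_i$. Therefore $N\in U(a)+V_s$.

Conversely, let $N=u+v\le C(a)$, where $u=\sum\bar p_i(p_i^{k_i}-1)$ and $v\in V_s$. Each prime $p$ subtracted in $v$ satisfies $v>F-p$. Hence $p>F-C(a)>a$ and $\bar p=p$. If $k_i\ge1$, then $p_i\le u<F$, and $p_i$ is not subtracted in $v$, since otherwise $u+v>F$. So the changes to the summands of $S_s$ prescribed by $u$ and by $v$ involve different primes. Together they give a representation of $S_s+N$.

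Since $-2\notin U(a)+V_s$, the three steps prove Theorem \ref{thm1}.

\begin{proof}[Proof of Corollary \ref{cor1}]
We argue as in \cite{FC}. If $p_{s+2}-p_{s+1}>C(a)$, then every nonzero element of $V_s$ exceeds $C(a)$. For large $s$, Theorem \ref{thm1} then gives $c_s(a)=C(a)$. For each fixed $h\ge1$, Brun's sieve shows that the primes $p$ with $p+h$ prime have relative density $0$ among the primes. This proves the first assertion. It follows that $C(a)\le\max_sc_s(a)$, and Theorem \ref{thm2} gives the second.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Write $B_s=p_2+\cdots+p_{s+1}$. Then $N\in V_s$ if and only if $B_s+N$ is a sum of $s$ distinct odd primes. We prove by induction on $s\ge3$ that
\begin{equation}\label{claim}
\text{every even }N>p_{s+2}\text{ belongs to }V_s.
\end{equation}
For $s=3$ this is Lemma \ref{gold}(iii). Let $s\ge4$ and $F=p_{s+1}\ge11$.

\emph{Case 1: $N>3F$.} Take a prime $v\in(5N/6,N)$. By the induction hypothesis, $B_s+N-v=B_{s-1}+(F+N-v)$ is a sum of $s-1$ distinct odd primes. The largest of them is at most
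$$B_s+N-v-B_{s-2}<2F+N/6<v,$$
so we may adjoin $v$.

\emph{Case 2: $N<3F$ and $F\le10^{18}$.} Put $y=N-p_{s+2}+8<2F+6$, and let $v$ be the least prime $\ge\max\{y,p_{s+3}\}$. The integer
$$m=p_{s+2}+v-N=v-y+8$$
is even and at least $8$. If $v=p_{s+3}$, then $m<p_{s+3}$. Otherwise $v-y\le\max\{5,y/5\}$ by Lemma \ref{primes}(i), and $m<F+4\le p_{s+3}$. As $p_{s+3}<4F$, Lemma \ref{gold}(i) writes $m$ as a sum of two distinct members of $\{p_2,\ldots,p_{s+2}\}$. Deleting them from $\{p_2,\ldots,p_{s+2},v\}$ leaves $s$ primes with sum $B_s+N$.

\emph{Case 3: $N<3F$ and $F>10^{18}$.} Put
$$L=\log F>41,\qquad h=\frac F{10L^2},\qquad n=\Big\lceil\frac{0.77h}L\Big\rceil,\qquad k=\lceil1.4L\rceil<1.43L.$$
Note that $h/L>10^{12}$. For $0<y\le h$, Lemma \ref{primes}(iv) shows that $\theta(x+y)-\theta(x)$ exceeds $y-0.221h$ if $F-h\le x\le1.1F$, and exceeds $y-0.81h$ if $F\le x\le4F$. Therefore:

(a) for $F-h\le x\le1.1F$, there are at least $n$ primes in $(x,x+h]$ and at least one in $(x,x+h/4]$;

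(b) for $F\le x\le4F$, there is a prime in $(x,x+h]$.

For $1\le i\le3k$, let $A_i$ be the set of primes in $(F+(i-1)h,F+ih]$. These sets lie in $(F,1.02F]$. The greatest common divisor $g$ of the differences of elements of $A_i$ is even, and $g\le h/(n-1)<1.4L$. So $\log(h/g)>L-\log(14L^3)>0.66L$. By (a) and Lemma \ref{primes}(iii),
$$\phi(g)\le\frac2{0.77\cdot0.66}<4.$$
Thus $g\in\{2,4,6\}$, and we can select $k$ of the sets $A_i$ with the same $g$. Apply Lemma \ref{lev} to the corresponding sets $(A_i-\min A_i)/g$, with $l=\lfloor h/2\rfloor$. This is allowed because $2\lceil(l-1)/(n-2)\rceil\le1.32L+2\le k$. It shows that the sumset of the selected sets contains a progression with difference $g$ whose extreme terms differ by at least $2(k(n-1)-1)>2h$.

By Lemma \ref{primes}(iv), each of the intervals $(1.02F,1.04F]$ and $(1.04F,1.06F]$ contains primes from both reduced classes modulo $3$, and from both modulo $4$. So each contains a pair of consecutive primes which, if $g>2$, are incongruent modulo $g$. The sums formed from one prime of each pair cover all even classes modulo $g$. By (a), they differ by at most $h/2$.

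Now take one prime from each selected set and one from each pair. Since $3k^2h+0.1F<0.72F$, the sum of these $k+2$ primes lies between $(k+2)F$ and $(k+2.72)F$. By the last two paragraphs, there is an interval
$$[T,T+h]\subseteq[(k+2)F,(k+2.72)F]$$
in which every integer congruent to $k$ modulo $2$ is a sum of $k+2$ distinct primes from $(F,1.06F]$.

Let $W$ be the sum of the $k+3$ largest primes $\le F$. By (a) they exceed $F-h$, so $(k+2.99)F\le W\le(k+3)F$. As $F<N<3F$, the number $x=N+W-T-h$ lies in $(1.27F,4F)$. By (b) there is a prime $v\in(x,x+h]$. Then $N+W-v$ lies in $[T,T+h]$ and is congruent to $k$ modulo $2$. Hence $N+W$ is a sum of $k+3$ distinct primes $>F$, and $N\in V_s$. This proves \eqref{claim}.

Finally, let $s\ge4$. If $N\ge3$ is odd, then
$$B_s+N=2+B_{s-1}+(p_{s+1}+N-2)$$
is a sum of $s$ distinct primes, by \eqref{claim} for $s-1$. If $N$ is even, then by parity $B_s+N$ is a sum of $s$ distinct primes if and only if $N\in V_s$. The numbers $2$ and $4$ cannot both lie in $V_s$, as that would give three primes $p,p+2,p+4$ with $p>3$. So the largest even number outside $V_s$ is at least $2$, and by \eqref{claim} it is less than $p_{s+2}$. Theorem \ref{thm3} follows.

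\section{Final Remarks}

By Theorem \ref{thm2}, the threshold for $p_{s+1}$ in Theorem \ref{thm1} is $(1+o(1))a^2$. This is asymptotically best possible for that statement. Indeed, let $a$ be large and let $p$ be the largest prime $\le a$, so that $p\sim a$. If $a<p_{s+1}<p_{s+2}<p^2$, then replacing $\bar p=p^2$ by $p_{s+2}$ shows that $B_s(a)<\bar p_2+\cdots+\bar p_{s+1}$. Below the threshold we have the bound of Theorem \ref{thm2}, but no exact formula.

The factor $E(a)^{40}$ comes from the condition $\log P\gg d\log d$ in Lemma \ref{local}. If that lemma held with $P$ a fixed power of $d$, one would expect the same approach to give $C(a)\le a(\log a)^{O(1)}$, a first step towards Problem \ref{prob1}.

\end{document}
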